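# Singularity of the Boundary Entanglement Entropy in the Square-Lattice ±J Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement entropy of the boundary distribution function of the square-lattice ±J Ising model is studied analytically. An area law is proved in ferromagnetic and paramagnetic regions defined by the decay of correlations. Every path between these regions, including the Nishimori line, is proved to contain a singular point. There, either the averaged entropy diverges with the width, or the boundary state has a discontinuous order parameter and the entropy of a long block jumps by at least $\ln 2$.

## 1. Introduction

The ±J Ising model is a basic example of a frustrated random magnet. Each bond is ferromagnetic with probability $p$ and antiferromagnetic otherwise. On the square lattice, a curve in the $(p,T)$ plane separates the ferromagnetic and paramagnetic phases. The Nishimori line $\tanh(J/kT)=2p-1$ [1] meets this curve at the Nishimori point, numerically located at $1-p=0.1092212(4)$ [2].

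Sasagawa *et al.* [3] read the boundary spin distribution as a wave function, and conjectured that its entanglement entropy $S$ is singular at the transition. Their data for widths $N$ up to about 300 support this at the Nishimori point, with $\langle S\rangle\simeq(c/6)\ln N$ and $c\approx0.40$. Later simulations give $c\approx0.42$ [4,5]. The wave function is known to be a free-fermion state [6,7]. Behrends, Venn, and Béri [8] explained why its two insulating phases obey an area law and differ by an entanglement zero mode. To our knowledge, the singularity itself has only numerical support. Reference [3] also left open the behavior on the rest of the phase boundary.

Here we prove that a singularity exists on every path between the two phases at positive temperature. No scaling hypothesis is used. Following the analysis of transitions between quantum Hall plateaus [9,10], we show that finite entropy defines an integer index, which is Kitaev's flow [11], and that a change of the index costs entropy. The main work is to construct the infinite-width state and prove its continuity without assuming a gap or decay of correlations. We do not obtain the logarithmic rate or the value of $c$.

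Section 2 expresses the entropy through boundary correlations. Section 3 states and proves the theorem. Section 4 discusses what remains open.

## 2. Model and Entanglement Entropy

We set $J=k=1$ and write $z=(p,T)$, with $0<T<\infty$. The lattice is an open rectangle of width $N$ and height $M(N)\ge N$. The Boltzmann weight is $\exp(\sum_{e=uv}K_e\sigma_u\sigma_v)$. The couplings $K_e=\pm1/T$ are independent, and positive with probability $p$. As in Ref. [3], they are halved on the perimeter; the proofs also apply without this convention. Brackets denote the random average.

Summing over all spins below the top row gives a positive function $V(\sigma_1,\dots,\sigma_N)$. Let $S(B)$ be the entanglement entropy of an interval $B$ in the state $\Psi=V/\|V\|$. Reference [3] studies $S([1,N/2])$. We average over the position of the cut or block:

$$
\bar S_N=\frac1{N-1}\sum_{x=1}^{N-1}\langle S([1,x])\rangle,\qquad
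s_N(\ell)=\frac1{N-\ell+1}\sum_{|B|=\ell}\langle S(B)\rangle .
$$

The entropy of a long block is

$$
s(z)=\liminf_{\ell\to\infty}\,\liminf_{N\to\infty}s_N(\ell)\le2\liminf_{N\to\infty}\bar S_N, \tag{1}
$$

where the inequality follows from subadditivity.

Let $C_{ij}$ be the thermal average of $\sigma_i\sigma_j$ on the top row. For $i<j$, let $D_{ij}$ be the value of $V$ with exactly the spins $i+1,\dots,j$ down, divided by its value with all spins up. Put $d_{ij}=\min(j-i,N-j+i)$, and consider the conditions

$$
\langle|C_{ij}|\rangle\le u_{j-i}, \tag{2}
$$

$$
\langle\min(1,D_{ij})\rangle\le u_{d_{ij}}, \tag{3}
$$

for some sequence with $\sum_r r u_r<\infty$. The paramagnetic region $\mathcal P$ consists of the points that have a neighborhood where Eq. (2) holds uniformly in $N$ and $z$. The ferromagnetic region $\mathcal F$ is defined likewise by Eq. (3).

Both regions contain explicit sets. Since $|C_{ij}|$ is bounded by its value in the pure ferromagnet [12], $\mathcal P$ contains all points with $T>2/\ln(1+\sqrt2)$.

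For $\mathcal F$ we use a Peierls argument, as in Ref. [13]. Call the horizontal bond $(i,i+1)$ bond $i$. Each configuration in the numerator of $D_{ij}$ contains a self-avoiding domain wall joining the top bonds $i$ and $j$, either directly or in two pieces ending on the other sides. For $j=N$ there is only one piece. The wall has length $n\ge d_{ij}$ and crosses at most four perimeter bonds, and there are at most $n3^n$ such walls. Erasing it gives a configuration in the denominator. Hence, for $0<\alpha\le1$,

$$
\langle D_{ij}^{\alpha}\rangle\le{\rm const}\sum_{n\ge d_{ij}}n(3\lambda)^n,\qquad
\lambda=pe^{-2\alpha/T}+(1-p)e^{2\alpha/T}.
$$

On or below the Nishimori line, $\alpha$ can be chosen so that $\lambda=2\sqrt{p(1-p)}$. Thus $\mathcal F$ contains all such points with $0.972\le p<1$. In particular, the Nishimori line runs from $\mathcal F$ to $\mathcal P$.

Boundary two-point functions determine the boundary distribution of a planar Ising model [14,15]. We need the following explicit form of this fact. Let $G$ and $\tilde G$ be the antisymmetric matrices with entries $C_{ij}$ and $D_{ij}$, respectively, above the diagonal. Let $\Pi_B$ project onto the sites in $B$, and define

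$$
\phi(t)=\ln2-\sum_{n\ge1}\frac{(1-t)^n}{2n(2n-1)},\qquad 0\le t\le1 .
$$

This is the binary entropy of $(1+\sqrt{1-t})/2$.

**Lemma 1.** *The orthogonal matrix $O=(1-G)(1+G)^{-1}$ gives the entropy of every interval:*

$$
S(B)={\rm tr}\,\phi(1-O_{BB}O_{BB}^T)=\tfrac12{\rm tr}\,\phi(Y^TY),\qquad Y=[\Pi_B,O]. \tag{4}
$$

*The shifted matrix defined by $\tilde O_{ij}=O_{i,j+1}$ for $j<N$ and $\tilde O_{iN}=-O_{i1}$ equals $-(1+\tilde G)(1-\tilde G)^{-1}$.*

*Proof.* From the Pauli matrices, form $a_j=X_1\cdots X_{j-1}Z_j$ and $b_j=a_jX_j$. These operators anticommute, with $a_j^2=1$ and $b_j^2=-1$. Let $\Omega$ be the vector whose components are all 1. It is annihilated by every $b_j-a_j$.

The vector $V$ is obtained from $\Omega$ by applying invertible factors $e^{K}+e^{-K}a_jb_j$ and $\exp(Kb_ja_{j+1})$. Conjugation by these factors preserves the real span of the $a_j$ and $b_j$. An $N$-dimensional subspace of this span therefore annihilates $\Psi$. A nonzero real combination of the $a_j$ alone is invertible, so

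$$
b_i\Psi=\sum_jO_{ij}a_j\Psi \tag{5}
$$

for some real matrix $O$. Anticommuting the annihilators gives $OO^T=1$.

Thus $\Psi$ is a fermionic vacuum with $\Psi^Ta_jb_i\Psi=O_{ij}$ and $\Psi^Ta_ia_j\Psi=-\Psi^Tb_ib_j\Psi=\delta_{ij}$. The first equality in Eq. (4) is the standard entropy formula for such a state [16]. The second follows from orthogonality.

To identify $O$, multiply Eq. (5) by $\Omega^Ta_k$ and use

$$
\Omega^Tb_i=-\Omega^Ta_i,\qquad \Omega^Ta_ka_j\Psi=(1+G)_{jk}\,\Omega^T\Psi .
$$

The result is $1-G=O(1+G)$.

Next put $\tilde a_j=a_{j+1}$ and $\tilde a_N=-a_1$, and let $\Xi$ be the sum of the all-up and all-down vectors. Multiply Eq. (5) by $\Xi^T\tilde a_k$ and use

$$
\Xi^Tb_i=\Xi^T\tilde a_i,\qquad \Xi^T\tilde a_k\tilde a_j\Psi=(1-\tilde G)_{jk}\,\Xi^T\Psi .
$$

The result is $-(1+\tilde G)=\tilde O(1-\tilde G)$. ∎

The function $\phi$ is increasing and concave. The derivative of $\phi(t^2)$ at $t=1/\cosh y$ is $y/\sinh y$, so $\phi(t^2)$ is convex and 1-Lipschitz. Consequently,

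$$
t\ln2\le\phi(t)\le\sqrt t\,\ln2 . \tag{6}
$$

We use Rotfel'd's inequality [17]: ${\rm tr}f(|A+A'|)\le{\rm tr}f(|A|)+{\rm tr}f(|A'|)$ for increasing concave $f$ with $f(0)=0$. In particular, $\|A\|_*={\rm tr}\min(1,|A|)$ is subadditive.

For $\Pi=\Pi_{[1,x]}$, the resolvent identity gives

$$
[\Pi,O]=-\tfrac12(1+O)[\Pi,G](1+O). \tag{7}
$$

This is a sum of rank-one terms, two for each pair $i\le x<j$, each of norm at most $2|C_{ij}|$. The same identity holds with $(-\tilde O,-\tilde G)$ in place of $(O,G)$. Undoing the shift in $\tilde O$ adds a term of rank two. Equations (4) and (6) therefore give, in every sample,

$$
S([1,x])\le2\ln2\sum_{i\le x<j}|C_{ij}|,\qquad
S([1,x])\le\ln2+2\ln2\sum_{i\le x<j}\min(1,D_{ij}). \tag{8}
$$

## 3. Derived Results

When $s<\infty$, Lemma 4 below constructs an infinite-width boundary state, whose expectation values we denote by $\omega$. We distinguish two kinds of long-range order.

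- *String order* means $\limsup_\ell\langle\omega(X_1\cdots X_\ell)\rangle>0$. This is a nonzero disorder parameter.
- *Spin order* means $\limsup_\ell\langle|\omega(AA'_\ell)|\rangle>0$ for some finite Pauli products $A,A'$ that are odd under the global spin flip. The subscript denotes translation by $\ell$.

**Theorem.** *(i) In $\mathcal F\cup\mathcal P$, the entropy $\langle S([1,x])\rangle$ is bounded uniformly in $x$ and $N$, and $s$ is finite and continuous.*

*(ii) Every continuous path from $\mathcal F$ to $\mathcal P$ contains a point $z_*\notin\mathcal F\cup\mathcal P$ at which one of the following holds.*

*(a) $s(z_*)=\infty$, and hence $\bar S_N\to\infty$.*

*(b) $s(z_*)<\infty$, and there are points $z_n\to z_*$ on the path with*

$$
\liminf_n s(z_n)\ge s(z_*)+\ln2 . \tag{9}
$$

*In case (b), spin order or string order is present at $z_*$ and absent at every $z_n$.*

We first show that boundary correlations are local on average, for arbitrary signs of the couplings. The proof exchanges two replicas, as in disagreement percolation [18]. It counts domain walls tethered to the boundary, as was done for ground states in Ref. [19].

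Number the rows from the top. Delete all bonds below row $h$, and all horizontal bonds crossing a family of vertical lines with spacing $L$. Let $C'$ be the correlation matrix of the resulting system.

**Lemma 2.** *If $|K_e|\le K_{\max}$ and $N>h\ge2$, then*

$$
\frac1N\sum_i|C_{i,i+r}-C'_{i,i+r}|\le2r\Bigl(\delta_h+\frac{2h}L+\frac{2h+1}N\Bigr),
$$

*where $\delta_h$ depends only on $h$ and $K_{\max}$, and tends to zero as $h\to\infty$.*

*Proof.* Sample $\sigma$ and $\sigma'$ independently from the two systems, and put $q_u=\sigma_u\sigma'_u$. Mark each bond $uv$ of the full lattice with $q_u\ne q_v$. Every plaquette has an even number of marked bonds. Pair them within the plaquette, joining top to left and bottom to right when there are four. This produces noncrossing loops and walls, and each wall ends on two perimeter bonds.

Let $\Gamma$ be the union of the walls with an end among the top bonds $i,\dots,j-1$. It meets every plaquette evenly. Hence there is a unique sign field $\zeta$, equal to 1 at a fixed corner, that changes sign exactly across $\Gamma$.

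The involution $(\sigma,\sigma')\mapsto(\zeta\sigma,\zeta\sigma')$ preserves $q$ and exchanges $\sigma_i\sigma_j$ with $\sigma'_i\sigma'_j$. It also preserves the weight, unless $\Gamma$ contains a deleted bond. Thus $|C_{ij}-C'_{ij}|$ is at most twice the probability of this exception.

Let $n_k$ count the top bonds whose wall reaches a horizontal bond of row $k$. At most $n_h+2h(N/L+1)$ top bonds have a wall containing a deleted bond. It remains to bound the mean of $n_h$.

Condition on rows $1,\dots,k$ of both replicas. Follow each wall from each of its top ends until it first arrives at row $k$. Let $x<y$ be consecutive arrival bonds. Since walls do not cross, the marked bonds between $x$ and $y$ are joined in pairs above row $k$. In particular, $q$ has the same value at sites $x$ and $y+1$ of this row.

Suppose that $q$ takes this value at all sites $x,\dots,y+1$ of row $k+1$. The wall entering at $x$ can then escape neither downward nor sideways. It must return to the top through $y$, so it is not counted in $n_{k+1}$. This event has conditional probability at least $\epsilon^{y-x+2}$, where $\epsilon=(1+e^{8K_{\max}})^{-1}$ bounds every conditional single-spin probability from below.

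There are $m_k=\max(n_k-1,0)$ such gaps, of total length at most $N$. By convexity, the conditional mean of $n_k-n_{k+1}$ is at least $Nf(m_k/N)$, where $f(t)=t\epsilon^{2+1/t}$ is convex and increasing. Summing over $k<h$ and applying Jensen's inequality gives

$$
(h-1)\,f(\mathrm E\,m_h/N)\le1 .
$$

We may therefore take $\delta_h=f^{-1}(1/(h-1))$. ∎

Locality of $C$ does not immediately imply locality of $O$, because $G$ may have long-range entries. The next lemma closes this gap by using the positivity of $C$. Its first step is a form of Matsaev's estimate for triangular matrices [20].

Write $\|A\|_N^2=N^{-1}{\rm tr}A^*A$. Given a partition of the sites into intervals, let $A_d$ be the block-diagonal part of $A$, and put $O^\oplus=(1-G_d)(1+G_d)^{-1}$.

**Lemma 3.** *For every $\varepsilon>0$ there is a $\delta>0$ such that $\|O-O_d\|_N\le\delta$ implies $\|O-O^\oplus\|_N\le\varepsilon$. The constant $\delta$ is independent of $N$, $C$, and the partition.*

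*Proof.* It suffices to treat a sequence of matrices and partitions with $\|O-O_d\|_N\to0$. Write $A\equiv A'$ if $A-A'$ is the sum of a matrix of norm $o(1)$ and a matrix of rank $o(N)$. Call $A$ *tight* if $\epsilon A\equiv0$ for every sequence $\epsilon\to0$. We use three facts.

1. For norm-bounded sequences, $A\equiv0$ is equivalent to $\|A\|_N\to0$.
2. Multiplication by a tight sequence preserves $\equiv$.
3. If $A\equiv A'$ are invertible and $A^{-1}$ is tight, then $A'^{-1}\equiv A^{-1}$.

The first two follow from the definitions. For the third, $A^{-1}A'\equiv1$, and a perturbation of rank $o(N)$ changes an inverse by rank $o(N)$. Thus $A'^{-1}A\equiv1$, and we multiply by $A^{-1}$.

The matrix $F=C+G$ is upper triangular with unit diagonal, and its Hermitian part is $C\ge0$. For $\epsilon>0$, the matrix $(1+\epsilon F)^{-1}$ is therefore a contraction with normalized trace $1/(1+\epsilon)$. Hence

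$$
\|1-(1+\epsilon F)^{-1}\|_N^2\le2\epsilon .
$$

By facts 1 and 3, $F$ is tight. So is $G=(F-F^T)/2$, and the same argument applies to $F_d$.

Blockwise polar decomposition of $O_d$ gives a block-diagonal unitary $U\equiv O$. Multiplying $U$ by a phase tending to 1, we make $1+U$ invertible. Then $H=2(1+U)^{-1}-1$ is block diagonal and anti-Hermitian. Since $2(1+O)^{-1}=1+G$ is tight, $H\equiv G$.

Now $A=1+F-H$ is block upper triangular. Its Hermitian part is at least 1, so $\|A^{-1}\|\le1$. Also $A-A^*=2(G-H)\equiv0$, and hence $A^{-1}\equiv(A^*)^{-1}$.

Taking diagonal blocks decreases $\|\cdot\|_N$ and commutes with inversion of block triangular matrices. Thus $A_d^{-1}\equiv(A_d^*)^{-1}$. Since $A_d$ is tight, $A_d\equiv A_d^*$. This means $G_d\equiv H\equiv G$, and so $O^\oplus\equiv O$. ∎

We can now pass to infinite width. We say that orthogonal matrices *converge locally* if each fixed row and column converges in $\ell^2$. This gives strong convergence of the matrices and their transposes.

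**Lemma 4.** *Suppose $s(z)<\infty$. There is a random orthogonal operator $\mathcal O$ on $\ell^2(\mathbb Z)$, which is a translation-covariant function of the half-plane couplings, with the following properties.*

1. *Along a sequence of widths, $O$ seen from a uniformly random site converges locally in law to $\mathcal O$.*
2. *If $z_n\to z$ and $s(z_n)$ is bounded, the disorder can be coupled so that $\mathcal O(z_n)\to\mathcal O(z)$ locally in probability.*
3. *With $W=[\Pi_{(-\infty,0]},\mathcal O]$,*

$$
s=\langle{\rm tr}\,\phi(W^TW)\rangle . \tag{10}
$$

*Proof.* Let $s\le\Lambda$ and $1/T\le K_{\max}$. Choose $\ell_k\to\infty$ and $N_k$ such that $\ell_k^2/N_k\to0$ and $s_{N_k}(\ell_k)\to s$. Put $w_r^{(N)}=N^{-1}\sum_i\langle O_{i,i+r}^2\rangle$.

Away from the ends, exactly $\min(|r|,\ell)$ blocks of length $\ell$ contain $i$ but not $i+r$. Equations (4) and (6) therefore give

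$$
\limsup_k\sum_r\min(|r|,\ell_k)\,w_r^{(N_k)}\le\Lambda/\ln2 . \tag{11}
$$

Fix $\ell$, and partition the sites into blocks of length $\ell$ with a uniformly random offset. By Eq. (11), the mean of $\|O-O_d\|_N^2$ is at most $\Lambda/(\ell\ln2)+o(1)$. Lemma 3 and Markov's inequality show that $O^\oplus$ approximates $O$ in mean square when $\ell$ is large.

Next replace $C$ by $C'$ within the blocks. The map $G_d\mapsto O^\oplus$ is 2-Lipschitz in $\|\cdot\|_N$. By Lemma 2, the additional error is at most $1/\ell+o(1)$ for suitable $h$ and $L$, which depend only on $\ell$ and $K_{\max}$.

Finally, average the resulting matrix over the offsets of the blocks and of the vertical lines. We obtain a banded contraction $O^{(\ell)}$ with

$$
\limsup_k\,\langle\|O-O^{(\ell)}\|_{N_k}^2\rangle\le\varepsilon_\ell,\qquad\varepsilon_\ell\to0, \tag{12}
$$

where the sequence $\varepsilon_\ell$ depends only on $\Lambda$ and $K_{\max}$.

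Away from the ends, the entries of $O^{(\ell)}$ are fixed, translation-covariant, continuous functions of finitely many nearby couplings. The same functions define an operator $\mathcal O^{(\ell)}$ for the half-plane. By Eq. (12), these operators form a Cauchy sequence for the squared norm $\sum_r\langle A_{0r}^2\rangle=\sum_r\langle A_{r0}^2\rangle$. Call the limit $\mathcal O$.

Equation (12) controls the $\ell^2$ error of a random row or column. This proves property 1, and orthonormality of rows and columns passes to the limit.

For property 2, give $K_e$ the sign of $p-\xi_e$, with $\xi_e$ independent and uniform on $[0,1]$. Each $\mathcal O^{(\ell)}$ is then continuous in $z$ in the above norm. Its squared distance from $\mathcal O$ is at most $\varepsilon_\ell$ at all the points concerned, so $\mathcal O(z_n)\to\mathcal O(z)$.

It remains to prove Eq. (10). For fixed $\ell$, $s_{N_k}(\ell)$ converges to $\langle{\rm tr}\,\phi(\mathcal O_{BB^c}\mathcal O_{BB^c}^T)\rangle$. Split $B^c$ into its left and right parts and apply Rotfel'd's inequality. The two resulting matrices are submatrices of the two off-diagonal blocks of $W$, up to translation. This bounds $s$ above by the right side of Eq. (10).

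Conversely, take a random block of length $\ell_k$ at width $N_k$. Seen from either end of the block, $Y=[\Pi_B,O]$ converges in law to $\pm W$, strongly together with its transpose. The diagonal entries of $\phi(Y^TY)$ near either end therefore converge in mean. All diagonal entries are nonnegative, so Eq. (4) gives $s\ge\sum_{|i|\le R}\langle\phi(W^TW)_{ii}\rangle$ for every $R$. ∎

Wick's theorem now defines $\omega$ from $\mathcal O$. Put $w_r=\langle\mathcal O_{0r}^2\rangle$. By Eq. (11), the mean squared Hilbert–Schmidt norm $\langle\|W\|_2^2\rangle=\sum_r|r|w_r$ is finite.

Label the half-lines $i\le0$ and $i\ge1$ by $-$ and $+$. The flow [11] is

$$
\nu=\|\mathcal O_{-+}\|_2^2-\|\mathcal O_{+-}\|_2^2
={\rm tr}(1-\mathcal O_{++}^T\mathcal O_{++})-{\rm tr}(1-\mathcal O_{++}\mathcal O_{++}^T).
$$

The nonzero singular values of $\mathcal O_{++}$ cancel in the last expression. Thus $\nu=\dim\ker\mathcal O_{++}-\dim\ker\mathcal O_{++}^T$ is an integer. Moving the cut by one site changes $\nu$ by a squared row norm minus a squared column norm, which is zero. By ergodicity, $\nu$ is almost surely constant, and

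$$
\nu=\sum_r r\,w_r .
$$

**Lemma 5.** *Suppose that $s(z)<\infty$, $z_n\to z$, $s(z_n)$ is bounded, and $\nu(z_n)\ne\nu(z)$. Then $\liminf s(z_n)\ge s(z)+\ln2$.*

*Proof.* We may assume that $\nu(z_n)-\nu(z)$ has a fixed sign $\theta$. Put $g(t)=\phi(t)-t\ln2\ge0$. Equation (10) becomes

$$
s=\sum_i\langle g(W^TW)_{ii}\rangle+\ln2\sum_r(|r|-\theta r)w_r+\theta\nu\ln2 .
$$

Every term in the two sums is nonnegative and converges as $z_n\to z$, by Lemma 4. Fatou's lemma applies to both sums. Since $\nu$ is an integer, $\theta\nu(z_n)\ge\theta\nu(z)+1$. ∎

This argument parallels the relation between the degree of a circle map and its $H^{1/2}$ norm [21]. We next evaluate the index in the two regions.

**Lemma 6.** *Part (i) of the Theorem holds. Moreover, $\nu=0$ in $\mathcal P$ and $\nu=1$ in $\mathcal F$.*

*Proof.* Equations (2), (3), and (8) bound the averaged entropy at every cut, locally uniformly in $z$. Thus $s$ is locally bounded and Lemma 4 applies.

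Work first in a small neighborhood in $\mathcal P$. Let $Y=[\Pi,O]$ at a uniformly random cut, and let $Q_m$ project onto the sites within distance $m$ of the cut. We claim that, uniformly in $z$,

$$
\lim_{m\to\infty}\limsup_k\,\langle\|Y-Q_mYQ_m\|_1\rangle=0, \tag{13}
$$

where $\|\cdot\|_1$ is the trace norm. The matrix has norm at most 2, so it suffices to prove this for $\|\cdot\|_*$.

In Eq. (7), the terms with $|i-j|>R$ contribute at most a constant times $\sum_{r>R}ru_r$. The remaining terms are finite in number and have bounded coefficients. Each is built from a row and a column of $1+O$ within distance $R$ of the cut. By Eq. (11), these vectors have mean squared norm $O(1/(m-R))$ outside the window. Letting $m\to\infty$ and then $R\to\infty$ proves Eq. (13). By lower semicontinuity of the trace norm, it also holds for $W$.

Both ${\rm tr}\,\phi(Y^TY)$ and the flow are Lipschitz in trace norm on contractions. They are therefore uniformly approximated in mean by bounded continuous functions of finitely many entries. By Lemma 4, $s$ is continuous and $\nu$ is the limit of the finite-width flows. A finite-width flow is the number of rows minus the number of columns to the left of the cut, which is zero.

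In $\mathcal F$, remove from $\tilde G$ all entries with $|i-j|>N/2$. Use the remaining matrix to define $O'$, as $\tilde G$ defines $\tilde O$. The resolvent identity and Eq. (3) give

$$
\langle\|\tilde O-O'\|_*\rangle\le4\sum_r ru_r,
$$

so $\langle\|\tilde O-O'\|_N^2\rangle\to0$.

Relabel the columns of $O'$ as $2,\dots,N+1$. The relabeled matrix has local limit $\mathcal O$. Relabeling changes the commutator with $\Pi$ only by one column at the cut. Since $D_{ij}\le e^{6(j-i)/T}$, the proof of Eq. (13) applies with Eq. (3) in place of Eq. (2). Thus $s$ is again continuous. There are now $x$ rows and $x-1$ columns to the left of the cut, so $\nu=1$. ∎

The last lemma identifies the parity of $\nu$. It is a counterpart, with finite entropy in place of a gap, of the order–disorder constraint for gapped chains [22].

**Lemma 7.** *Suppose $s<\infty$. If $\nu$ is even, there is string order and no spin order. If $\nu$ is odd, there is spin order and no string order.*

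*Proof.* Let $\gamma$ and $\gamma'$ be finite monomials in the $a_j$ and $b_j$, and put

$$
\rho_\ell=|\omega(\gamma\,X_1\cdots X_\ell\,\gamma'_\ell)| .
$$

If both monomials are odd, their Jordan–Wigner strings cancel $X_1\cdots X_\ell$. These choices give exactly the correlations that define spin order. If both are even, they are local Pauli products. Since $V>0$ and one spin flip changes $V$ by a bounded factor, in that case

$$
\rho_\ell\le{\rm const}\cdot\omega(X_1\cdots X_\ell). \tag{14}
$$

Recall that $X_j=a_jb_j$. By Wick's theorem, $\rho_\ell^4=\det(E^TE)\det(EE^T)$, where $E$ is the submatrix of $\mathcal O$ whose rows and columns are the indices of the $b$'s and $a$'s present. Near site 0, these index sets agree with finite modifications $I,J$ of the right half-line. Define

$$
\Delta=\det(\mathcal O_{IJ}^T\mathcal O_{IJ})\det(\mathcal O_{IJ}\mathcal O_{IJ}^T).
$$

This number is positive exactly when $\mathcal O_{IJ}$ is invertible. Define $\Delta'_\ell$ in the same way at the other end, using a left half-line.

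By orthogonality, each of $1-E^TE$ and $1-EE^T$ is a sum of contributions from the indices omitted on the left and on the right. Since $\langle\|W\|_2^2\rangle<\infty$, each contribution can be confined to a fixed window around its end, with a mean trace-norm error that is small uniformly in $\ell$. The determinants thus factorize asymptotically:

$$
\rho_\ell^4-\Delta\Delta'_\ell\to0\quad\text{in probability}.
$$

The Fredholm index of $\mathcal O_{IJ}$ equals $\nu+\deg\gamma$ modulo 2. If this is odd, then $\Delta=0$ and $\langle\rho_\ell\rangle\to0$. This proves both statements of absence.

Conversely, $\mathcal O_{++}$ is Fredholm. Adding finitely many columns makes it surjective, and deleting finitely many columns then removes its kernel without changing its range. There are countably many choices, so one fixed $\gamma$ has $\langle\Delta\rangle>0$. The same holds at the other end.

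By the ergodic theorem, the Cesàro mean of $\langle\Delta\Delta'_\ell\rangle$ has a positive limit. Hence $\limsup\langle\rho_\ell\rangle>0$. Both monomials have the parity of $\nu$. This gives spin order for odd $\nu$, and string order for even $\nu$ by Eq. (14). ∎

*Proof of the Theorem.* Part (i) is Lemma 6. If $s$ is infinite somewhere on the path, then (a) holds there by Eq. (1), and the point lies outside $\mathcal F\cup\mathcal P$.

Otherwise $\nu$ is defined along the whole path, and its parity differs at the two ends. There are then points $z_n\to z_*$ on the path such that $\nu(z_n)$ and $\nu(z_*)$ have opposite parity. Since $\nu$ is constant on each of the open sets $\mathcal F$ and $\mathcal P$, the point $z_*$ lies in neither.

If $s(z_n)$ is unbounded, Eq. (9) holds along a subsequence. If it is bounded, Eq. (9) is Lemma 5. The statement on long-range order is Lemma 7. ∎

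## 4. Discussion and Conclusions

We have proved that the averaged boundary entanglement entropy is singular on every path between the ferromagnetic and paramagnetic regions. Unless an order parameter of the boundary state is discontinuous, the entropy diverges. The Nishimori gauge symmetry plays no role in the proof. The theorem therefore also covers paths below the Nishimori point, where the calculation of Ref. [3] was reported to be unstable.

The theorem falls short of the full numerical picture in three respects.

First, it gives no growth rate, and the divergence concerns an average over the position of the cut.

Second, the singular point is located only outside $\mathcal F\cup\mathcal P$. This set is expected to be exactly the phase boundary, but we have not proved that the transition is sharp.

Third, alternative (b) is not excluded, although the simulations [3–5] indicate that (a) holds at the Nishimori point. Index changes with bounded entropy do occur among matrix product states [23]. For example, the positive free-fermion state $\exp(K\sum_j\sigma_j\sigma_{j+1})$ has $s\to2\ln2$ as $K\to\infty$, whereas its limit, the superposition of all-up and all-down states, has $s=\ln2$. The jump equals the bound of Lemma 5, while the entropy at a single cut remains continuous. Excluding (b) thus requires further information about the two-dimensional lattice. Scale-invariant crossing estimates are a natural candidate, and might also give a lower bound proportional to $\ln N$.
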